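# Smooth models and smooth invariant manifolds for differential equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations with state-dependent delay generate semiflows that are in general only $C^1$. We show that near any compact invariant set such an equation has the same entire solutions as an equation whose right-hand side is $C^k$, in the ordinary sense, on a Hilbert space. We deduce that center-unstable and center manifolds of equilibria and of periodic orbits can be chosen $C^k$. We also show that compact normally hyperbolic manifolds persist and are as smooth as their spectral gap allows.

## 1. Introduction

### Setting

Fix $h>0$ and an integer $k\ge2$, and put $h_1=h+1$. Let $X^j=C^j([-h,0],\mathbb R^n)$, with norm $|\phi|_j=\max_{i\le j}\sup|\phi^{(i)}|$. For a function $x$, the *segment* $x_t$ and the *history* $x^t$ are the restrictions of $\theta\mapsto x(t+\theta)$ to $[-h,0]$ and to $(-\infty,0]$. We study
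$$\dot x(t)=f(x_t),\tag{1}$$
where $U\subset X^1$ is open and $f=d^0f:U\to\mathbb R^n$ is continuous. We assume throughout:

**(E$_k$)** For $1\le j\le k$ there is a continuous map $d^jf:(U\cap X^j)\times(X^{j-1})^j\to\mathbb R^n$, multilinear in its last $j$ arguments, such that for $\phi\in U\cap X^j$ and $v_i\in X^j$,
$$d^jf(\phi)(v_1,\dots,v_j)=\tfrac{d}{ds}\big|_{s=0}\,d^{j-1}f(\phi+sv_j)(v_1,\dots,v_{j-1}).$$

This is implied by the $EC^k$ smoothness of Sieber [S12], also called mild differentiability. It holds for $\dot x(t)=F(x(t),x(t-\vartheta(x(t))))$ with $F,\vartheta\in C^k$ and $0\le\vartheta\le h$, and for equations with several or nested delays [S17]. We write $df=d^1f$.

Walther [W] proved that (1) generates a continuous semiflow of $C^1$ maps on the $C^1$ manifold $\mathcal M=\{\phi\in U:\phi'(0)=f(\phi)\}$. Its derivative along a solution $z$ is the evolution operator $S(t,s):T_{z_s}\mathcal M\to T_{z_t}\mathcal M$ of
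$$\dot\xi(t)=df(z_t)\xi_t.\tag{2}$$

### Previous results

At equilibria, Krisztin proved that unstable manifolds are $C^k$ [K03] and that center manifolds are $C^1$ [K06]. Stumpf [St] obtained $C^1$ center-unstable manifolds. See [HKWW] for a survey.

Sieber [S12] reduced periodic boundary-value problems to $C^k$ algebraic equations. This finds periodic orbits but does not describe the dynamics near them. The parameterization method gives smooth invariant objects in special situations, such as quasi-periodic solutions [HdL] and perturbations of planar ODEs [YGL].

Krisztin and Walther [KW] showed that $\mathcal M$ and local stable manifolds need not be $C^2$. They proposed approximating (1) by mollified equations.

Higher smoothness of center manifolds is what normal form theory needs. It is stated as open in [CHK] and [S17], and as not completely settled in [HKRS]; see also [BBCCL]. The paper [S17] reports provisional results of Krisztin for equilibria, of which I know no published proof. It also proposes that compact normally hyperbolic manifolds of constant-delay equations should persist under state-dependent perturbations, with smoothness limited only by the spectral gap.

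### New results

For $\gamma>0$ let $H_\gamma$ be the Hilbert space of locally $H^1$ functions on $(-\infty,0]$ with
$$\|\phi\|^2=\int_{-\infty}^0e^{2\gamma\theta}(|\phi|^2+|\phi'|^2)\,d\theta<\infty.$$
If $\tilde f$ also satisfies (E$_k$), put
$$\|\tilde f-f\|=\sup_U\big(|\tilde f-f|+\|d\tilde f-df\|_{L(X^1,\mathbb R^n)}\big).$$
Here $U$ may first be shrunk to any neighborhood of the compact set under study. Making a constant delay slightly state-dependent is a small perturbation in this sense.

**Theorem A (smooth model).** *Let $A\subset U$ be compact and $\gamma>0$. There are a neighborhood $V$ of $A$ in $U$, an open set $\mathcal O\subset H_\gamma$, and a $C^k$ map $G:H_\gamma\to\mathbb R^n$ with bounded derivatives, such that the equation*
$$\dot y(t)=G(y^t)\tag{3}$$
*has the following properties.*

*(a) If $x$ solves (1) on $(-\infty,0]$ with all $x_t\in V$, then $x$ solves (3) and all $x^t\in\mathcal O$.*

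*(b) If $y$ solves (3) for $t\ge0$, then $y$ satisfies (1) at every time $t\ge h_1$ at which $y^t\in\mathcal O$.*

*(c) Let $z$ be an entire solution of (1) with segments in $V$. Every solution of (2) on a left half-line, with histories in $H_\gamma$, solves $\dot\xi(t)=DG(z^t)\xi^t$. Every solution of the latter equation for $t\ge s$ solves (2) for $t\ge s+h_1$.*

*(d) The same $V$ and $\mathcal O$ serve for all $\tilde f$ with $\|\tilde f-f\|$ small. As $\|\tilde f-f\|\to0$, we have $\tilde G\to G$ and $D\tilde G\to DG$ uniformly.*

**Theorem B (center-unstable manifolds).** *Let $z$ be a constant or periodic solution of (1), with orbit $\Gamma=\{z_t\}$. Let $0<k\alpha<\beta$, and suppose that no characteristic root or Floquet exponent of (2) has real part in $[-\beta,-\alpha]$. Let $E_t^+$ be the finite-dimensional spectral subspace for real parts greater than $-\alpha$. Then there is a $C^k$ submanifold $W$ of $X^1$, with $\Gamma\subset W\subset\mathcal M$ and $T_{z_t}W=E_t^+$, such that:*

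*(i) $W$ carries a $C^k$ local flow whose trajectories are curves $t\mapsto x_t$ with $x$ a solution of (1);*

*(ii) $x_0\in W$ for every solution $x$ on $(-\infty,0]$ whose segments stay sufficiently close to $\Gamma$.*

*At an equilibrium, the flow is generated by a $C^k$ vector field on a neighborhood of $0$ in $E^+$.*

For small $\beta$ the spectral hypothesis always holds, and $W$ is a center-unstable manifold. The finite-dimensional theory, applied inside $W$, then gives $C^k$ center manifolds and, at periodic orbits, $C^k$ reduced Poincaré maps. Parameters are included as variables with zero derivative. Thus the classical local bifurcation theorems, including the Neimark–Sacker theorem, apply to (1).

**Theorem C (normally hyperbolic manifolds).** *Let $N\subset\mathcal M$ be a compact connected $C^1$ submanifold without boundary, on which the semiflow acts by diffeomorphisms. Suppose there is a continuous invariant splitting $T\mathcal M|_N=E^s\oplus TN\oplus E^u$, with $E^u$ finite-dimensional and $S$ invertible on $E^u$. Suppose that, with $0<k\alpha<\beta$, along all orbits in $N$ and for $t\ge0$,*
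$$\|S(\pm t,0)|_{TN}\|\le Ce^{\alpha t},\qquad \|S(t,0)|_{E^s}\|+\|S(-t,0)|_{E^u}\|\le Ce^{-\beta t}.$$
*Then $N$ is a $C^k$ submanifold of $X^1$, and the flow on it is $C^k$. If $\|\tilde f-f\|$ is small, then $\dot x=\tilde f(x_t)$ has a compact invariant $C^k$ manifold that is $C^1$-close to $N$ and carries a $C^k$ flow.*

For manifolds without boundary this proves the statement proposed in [S17], and the unperturbed delay need not be constant. Overflowing manifolds with boundary are not treated here.

### The idea

Sieber [S12] splits a periodic function into low Fourier modes and a remainder. The equation expresses the remainder as a small antiderivative of the right-hand side. One solves for the remainder by contraction in the supremum norm, and it depends smoothly on the low modes although $f$ loses derivatives.

We replace the Fourier projection by a *causal* mollifier $P$. Then $x=Px+K\dot x$, where $K$ is small and gains one derivative. Given a history $y$, we solve $x=Py+K[f(x_\cdot)]$ and, apart from cutoffs, set $G(y)=f(x_0)$. Unlike plain mollification, this introduces no error.

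Slaving high modes to the past of low modes also appears in Hale and Raugel [HR]. The use of a scale of exponential weights follows Vanderbauwhede and van Gils [VG].

### Classical results used

Besides [W] and the spectral theory of linear delay equations [HVL], we use three results.

**(I)** [HPS, Theorem 5.1] Let $\Psi$ be a $C^k$ map of a Banach space, with bounded derivatives and $\Psi(0)=0$. Suppose the spectrum of $D\Psi(0)$ avoids $e^{-a'}\le|\lambda|\le e^{-a}$, where $0<ka<a'$. If $\Psi-D\Psi(0)$ has sufficiently small Lipschitz constant, then the points having a backward orbit of size $O(e^{aj})$ after $j$ steps form a $C^k$ graph over the outer spectral subspace, tangent to it at $0$.

**(II)** [BLZ] Let $\Phi$ be a continuous semiflow of $C^1$ maps on a Banach space, with a compact connected normally hyperbolic $C^2$ invariant manifold. Fix a neighborhood of the manifold and a large $t_1$. Let $\tilde\Phi$ be another such semiflow. Suppose that on this neighborhood $\tilde\Phi_{t_1}$ is sufficiently $C^1$-close to $\Phi_{t_1}$, and $\tilde\Phi_t$ is uniformly close to $\Phi_t$ for $0\le t\le t_1$. Then $\tilde\Phi$ has a compact invariant $C^1$ manifold, which tends to the original one in $C^1$ as the perturbation tends to zero.

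**(III)** (Converse of Taylor's theorem [AR, §2].) A map is $C^k$ if it has at every point a polynomial expansion of order $k$, with continuous coefficients and locally uniform remainder $o(|\delta|^k)$ in the increment $\delta$.

## 2. Proof of Theorem A

### 2.1 A chain rule

Continuity at $(\phi,0,\dots,0)$ and multilinearity show that the norm of $d^jf(\phi)$ on $(X^{j-1})^j$ is locally bounded in $\phi\in U\cap X^j$. Since $X^1\subset X^0$ is compact, $df:U\to L(X^1,\mathbb R^n)$ is norm continuous.

Let $x(\zeta,t)$ depend on time and on a point $\zeta$ of a Banach space. Write $x\in\mathcal C^m$ if all iterated derivatives $\partial_{\psi_1}\cdots\partial_{\psi_i}\partial_t^lx$ with $i+l\le m$ exist and are jointly continuous in $\zeta$, $t$ and the directions $\psi_1,\dots,\psi_i$.

**Lemma 1.** *If $x\in\mathcal C^m$ with $1\le m\le k$, then $f(x_t)$ is $\mathcal C^m$ where $x_t\in U$. For any directional or time derivatives $\partial_1,\dots,\partial_m$,*
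$$\partial_1\cdots\partial_mf(x_t)=\sum d^jf(x_t)(\partial_{I_1}x_t,\dots,\partial_{I_j}x_t),$$
*where the sum is over the partitions $\{I_1,\dots,I_j\}$ of $\{1,\dots,m\}$.*

*Proof.* We have $j\le m$ and $|I_i|+j-1\le m$. So the right side depends continuously on the derivatives of $x$ of order at most $m$. To check the identity, restrict $\zeta$ to a finite-dimensional affine subspace. For $C^\infty$ functions $x$ it follows from (E$_k$) by the ordinary chain rule. Now approximate $x$ locally in $C^m$ by such functions and pass to the limit. ∎

### 2.2 Construction

Let $E_a$ be the space of continuous functions on $(-\infty,0]$ with finite norm $\sup e^{-a|t|}|w(t)|$. Put $\mu=\gamma+1$. The inclusion $H_\gamma\subset E_\mu$ is compact.

Choose $r\in(0,1]$ and $L,M\ge1$ such that the closed $5r$-neighborhood $A_{5r}$ of $A$ in $X^1$ lies in $U$, and on it
$$|\phi|_1\le M,\qquad|f(\phi)|\le M,\qquad|df(\phi)v|\le L|v|_0.$$
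Let $V$ be the open $r$-neighborhood of $A$. Choose $\varepsilon,\eta\in(0,1)$ with
$$(L\varepsilon+2\eta)e^{k\mu h_1}\le\tfrac12,\qquad\omega:=LM\varepsilon+2\eta\le r/24.\tag{4}$$
We carry out the construction for any $\tilde f$ with $\|\tilde f-f\|\le\eta$, including $f$ itself.

**The operators.** Take $\rho_0\in C_c^\infty((0,\varepsilon/2))$, nonnegative and of integral one. Put $\rho=\rho_0*\rho_0$ and
$$P_0w=\rho_0*w,\qquad P=P_0^2,\qquad Kw(t)=\int_0^\varepsilon\Big(\int_s^\varepsilon\rho\Big)w(t-s)\,ds.$$
Integration by parts gives
$$(Kw)'=w-Pw,\qquad y=Py+K\dot y.\tag{5}$$
With $\bar w=\sup_{[t-h_1,t]}|w|$, we get $|(Kw)_t|_0\le\varepsilon\bar w$ and $|(Kw)_t|_1\le2\bar w$. Hence, by (4),
$$|d\tilde f(\phi)(Kw)_t|\le\tfrac12e^{a|t|}\|w\|_{E_a}\qquad(\phi\in A_{5r},\ 0\le a\le k\mu).\tag{6}$$

**The data.** Let $b:\mathbb R^n\to\mathbb R^n$ be smooth, compactly supported, and equal to the identity on the ball of radius $M+1$. For $\zeta\in E_\mu$ put
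$$p=P_0(b\circ\zeta),\qquad q=p+K\dot p.$$
Each time derivative of $p$ and $q$ is bounded uniformly in $\zeta$. So the set of all pairs $(q_t,\dot p(t))$ that satisfy
$$\operatorname{dist}(q_t,A)\le2r,\qquad|f(q_t)-\dot p(t)|\le r/8\tag{7}$$
has compact closure in the Hilbert space $H^2((-h,0),\mathbb R^n)\times\mathbb R^n$.

Cover this closure by finitely many small balls. Radial bump functions on these balls give a smooth $\chi$ with values in $[0,1]$ and bounded derivatives, equal to $1$ near the closure, and supported in
$$\{(\phi,v):\operatorname{dist}(\phi,A)<3r,\ |f(\phi)-v|<r/4\}.$$
Set $c(\zeta,t)=\chi(q_t,\dot p(t))$. Each function $g\in\{p,q,c\}$ is $\mathcal C^m$ for every $m$ and satisfies
$$|\partial_{\psi_1}\cdots\partial_{\psi_i}\partial_t^lg(\zeta,t)|\le C_{i,l}\,e^{i\mu|t|}\prod_{j=1}^i\|\psi_j\|_{E_\mu}.\tag{8}$$

**The fixed point.** For given $\zeta$, consider
$$u(t)=c(\zeta,t)\big[\tilde f(x_t)-\dot p(t)\big],\qquad x=q+Ku,\tag{9}$$
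on the ball $\|u\|_{E_0}\le r$. The right side is read as zero off $\operatorname{supp}c$. The cutoff $c$ depends only on the data, so it does not affect the contraction constant.

On $\operatorname{supp}c$ we have $x_t\in A_{5r}$, and the bracket is at most $r/4+L\varepsilon r+\eta\le r$. By (6), the right side of (9) is a $\frac12$-contraction of the ball. Let $u(\zeta,\cdot)$ be its fixed point, and define
$$\hat G(\zeta)=\dot p(\zeta,0)+u(\zeta,0),\qquad G=\hat G\circ P_0.\tag{10}$$
All operations are causal and commute with translation. By uniqueness, with $\zeta=P_0y$,
$$G(y^t)=\dot p(t)+u(t),\qquad x=p+K(\dot p+u).\tag{11}$$

### 2.3 Smoothness

Let $u^0=0,u^1,u^2,\dots$ be the Picard iterates of (9), and put $x^\nu=q+Ku^\nu$. In this subsection superscripts count iterations. By Lemma 1 all iterates are $\mathcal C^k$. Define
$$(\mathcal L^\nu w)(t)=c(\zeta,t)\,d\tilde f(x_t^\nu)(Kw)_t.$$
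By (6), $\mathcal L^\nu$ has norm at most $\frac12$ on $E_a$ for $0\le a\le k\mu$. The gain of a derivative is expressed by
$$\partial_tx^\nu=\dot q+u^\nu-Pu^\nu.\tag{12}$$

**Step 1. The set $\mathcal K=\{x_t^\nu(\zeta):\nu\ge0,\ (\zeta,t)\in\operatorname{supp}c\}$ is relatively compact in $X^k$.**

Differentiation gives $\partial_tu^{\nu+1}=\mathcal L^\nu\partial_tu^\nu+O(1)$. So $\partial_tu^\nu$ is uniformly bounded. By (12), $\mathcal K$ is bounded in $X^2$, hence relatively compact in $X^1$. Its closure lies in $A_{5r}\subset U$.

Suppose $\mathcal K$ is relatively compact in $X^m$, where $1\le m<k$. By Lemma 1, $\partial_t^i\tilde f(x_t)=F_i(x_t)$ for $i\le m$, with $F_i$ continuous on $U\cap X^m$. The $F_i$ are therefore bounded and uniformly continuous on $\mathcal K$.

Let $|t-s|$ be small. If $(\zeta,t)$ and $(\zeta,s)$ both lie in $\operatorname{supp}c$, then $|x_t^\nu-x_s^\nu|_m$ is uniformly small, by equicontinuity on the two overlapping windows. Otherwise $c$ and its time derivatives are $O(|t-s|)$ at both points.

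By the Leibniz rule, the functions $\partial_t^mu^\nu$ are therefore uniformly bounded and uniformly equicontinuous. By (12) and Arzelà–Ascoli, $\mathcal K$ is relatively compact in $X^{m+1}$. This completes the induction.

In particular, the norms of $d^j\tilde f$ for $j\le k$ are bounded on $\mathcal K$.

**Step 2. Every derivative of $u^\nu$ of order $m\le k$ satisfies (8) uniformly in $\nu$, and converges uniformly on compact sets of points and directions.**

This holds for $m=0$. Assume it for all orders below $m$. Then it holds for the derivatives of $x^\nu$ of order below $m$. By (12), it also holds for those derivatives of $x^\nu$ of order $m$ that contain at least one $\partial_t$.

Let $\partial$ be a derivative of order $m$ involving $i$ directions in $E_\mu$. Lemma 1 gives
$$\partial u^{\nu+1}=\mathcal L^\nu\partial u^\nu+R^\nu.\tag{13}$$
Here $R^\nu$ is the sum of $-\partial(c\dot p)$, of $c\,d\tilde f(x_t^\nu)\partial q_t$, and of products of $c$ or its derivatives with terms
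$$d^j\tilde f(x_t^\nu)(\partial_{I_1}x_t^\nu,\dots,\partial_{I_j}x_t^\nu),\qquad \textstyle\sum_l|I_l|\le m.$$
The case $j=1$, $|I_1|=m$ does not occur among the latter.

Such a term uses its arguments in $X^{j-1}$. It therefore involves derivatives of $x^\nu$ of order at most $m$, and those of order exactly $m$ contain a $\partial_t$. The same is true of the base point in $X^j$. By Step 1 and the induction hypothesis, $R^\nu$ satisfies (8) uniformly and converges uniformly on compact sets.

Iterating (13) gives
$$\partial u^{\nu+1}=\sum_{l=0}^\nu\mathcal L^\nu\cdots\mathcal L^{\nu-l+1}R^{\nu-l}.$$
The $l$th term has norm at most $C2^{-l}\prod_j\|\psi_j\|$ in $E_{i\mu}$. For fixed $l$ it involves only a bounded time window, and it converges uniformly on compact sets because $d\tilde f$ is continuous on $U\times X^0$. This proves Step 2.

Thus $u\in\mathcal C^k$ and satisfies (8). So $\hat G$ has bounded, jointly continuous directional derivatives up to order $k$ on $E_\mu$. The unit ball of $H_\gamma$ is relatively compact in $E_\mu$, so on $H_\gamma$ these derivatives are continuous in operator norm. Hence $\hat G$ and $G$ are Fréchet $C^k$ on $H_\gamma$, with bounded derivatives.

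### 2.4 Properties (a)–(d)

**(a)** Let $y$ solve $\dot y=\tilde f(y_t)$ for $t\le0$, with all $y_t\in V$. Take $\zeta=P_0y$, so that $p=Py$. By Lemma 1, $t\mapsto f(y_t)$ has Lipschitz constant $LM$. Hence $|\dot y(t)-\dot y(s)|\le\omega$ whenever $|t-s|\le\varepsilon$.

The function $u_*=\dot y-P\dot y$ thus satisfies $|u_*|\le\omega$, and $y=q+Ku_*$ by (5). It follows that
$$|y_t-q_t|_1\le2\omega,\qquad|f(q_t)-\dot p(t)|\le L\varepsilon\omega+\eta+\omega\le r/8.$$
So (7) holds, $c\equiv1$, and $u_*$ is the fixed point of (9). By (11), $G(y^t)=\dot y(t)$.

Define $\mathcal O$ as the set of $\phi\in H_\gamma$ such that $|\phi|<M+1$ on $[-h_1,0]$, and $\chi=1$ near the pair $(q_0,\dot p(0))$ formed from $\zeta=P_0\phi$. This set is open and contains the histories just considered.

**(b)** By (11), $\dot y=\dot p+u$ on $[0,t]$. By (5), $x=p+y-Py$ on $[\varepsilon,t]$. If $y^t\in\mathcal O$, then $p=Py$ on $[t-h,t]$ and $c(t)=1$. So $x_t=y_t$, and (9) gives $\dot y(t)=\tilde f(y_t)$.

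**(c)** Along $z$, the function $b$ is locally the identity and $\chi$ is locally constant. Differentiating (9) shows that $w(t)=DG(z^t)\xi^t$ solves
$$w(t)=df(z_t)(P\xi+Kw)_t.$$
By (6), this equation has exactly one solution in $E_\mu$. If $\xi$ solves (2) on a left half-line, then $\dot\xi$ is such a solution by (5), so $w=\dot\xi$. Conversely, if $\dot\xi=w$ for $t\ge s$, then $P\xi+Kw=\xi$ for $t\ge s+\varepsilon$. This gives (2) for $t\ge s+h_1$.

**(d)** The functions $p,q,c$ do not depend on $\tilde f$. The fixed points for $\tilde f$ and $f$ satisfy $\|\tilde u-u\|_{E_0}\le2\|\tilde f-f\|$. So $\tilde x_t-x_t\to0$ uniformly in $X^1$.

On $\operatorname{supp}c$, the segments $x_t$ lie in a compact subset of $U$. Hence $d\tilde f(\tilde x_t)-df(x_t)\to0$ uniformly in $L(X^1,\mathbb R^n)$. In the limiting equation $\partial_\psi u=\mathcal L\partial_\psi u+R$ from (13), the operator and the inhomogeneity therefore converge in the norms of $L(E_\mu)$ and $E_\mu$, uniformly in $\zeta$ and $\|\psi\|\le1$. Since the operators have norm at most $\frac12$, the claim follows. ∎

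## 3. The semiflow of the model

For $\phi\in H_\gamma$, let $\bar\phi$ be its extension by the constant $\phi(0)$. Let $Iv(t)=\int_0^tv$ for $t\ge0$, and $Iv(t)=0$ for $t<0$. The solution of (3) with history $\phi$ is $y=\bar\phi+Iv$, where
$$v(t)=G\big((\bar\phi+Iv)^t\big).\tag{14}$$
On any interval $[0,t_1]$ this is a uniform contraction in the norm $\sup e^{-Ct}|v(t)|$, for $C$ large.

Hence (3) generates a continuous semiflow $\Phi_t$ of $C^k$ maps with bounded derivatives. The same holds for any $C^k$ functional with bounded derivatives. By Gronwall's inequality, $\Phi_t$ depends continuously on the functional in the uniform $C^1$ sense.

The semiflow is not differentiable in $t$, because it translates rough histories. The factorization (10) compensates for this.

**Lemma 2.** *Let $\phi(\lambda)\in H_\gamma$ depend on a Banach space parameter $\lambda$. Suppose $\phi(\lambda)(0)$ is $C^k$, and $(\lambda,t)\mapsto(P_0\overline{\phi(\lambda)})^t\in H_\gamma$ is $C^k$. Then $y$ and $\dot y$ are jointly $C^k$ in $(\lambda,t)$ for $t\ge0$. In particular, $(\lambda,t)\mapsto y_t\in X^1$ is $C^k$ for $t>h$. The hypothesis holds for $\phi(\lambda)=\lambda\in H_\gamma$.*

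*Proof.* The right side of (14) is $\hat G((P_0\bar\phi)^t+(P_0Iv)^t)$. The map $(v,t)\mapsto(P_0Iv)^t$ is smooth, since it is linear in $v$ and all time derivatives fall on $\rho_0$. The same applies to $(\phi,t)\mapsto(P_0\bar\phi)^t$.

So the right side of (14) is jointly $C^k$ in $(\lambda,v,t)$. Its fixed point $v(\lambda)$ is $C^k$ in $\lambda$, and substituting it back gives joint smoothness. ∎

Next we transfer linear splittings. Fix an entire solution $z$ with segments in $V$, and put $\hat S(t,s)=D\Phi_{t-s}(z^s)$.

**Lemma 3.** *Let $0<\alpha<\beta<\gamma_0\le\gamma$. Suppose $T_{z_t}\mathcal M=E_t^+\oplus E_t^-$ is an invariant splitting, with uniformly bounded projections $\Pi_t$ onto $E_t^+$. Suppose $S$ is invertible on $E^+$, and for $t\ge s$,*
$$\|S(s,t)|_{E^+}\|\le Ce^{\alpha(t-s)},\qquad\|S(t,s)|_{E^-}\|\le Ce^{-\beta(t-s)}.$$
*For $v\in E_s^+$, let $\Lambda_sv$ be the history at time $s$ of the entire solution of (2) in $E^+$ through $v$. Then:*

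- *$\Lambda_s:E_s^+\to H_{\gamma_0}$ is uniformly bounded above and below, and $\hat S\Lambda=\Lambda S$;*
- *there is an invariant splitting $H_{\gamma_0}=\Lambda_sE_s^+\oplus\hat E_s^-$ with $\|\hat S(t,s)|_{\hat E^-}\|\le C'e^{-\beta(t-s)}$.*

*Proof.* The upper bound for $\Lambda_s$ follows from $\alpha<\gamma_0$. The lower bound holds because (2) gives $|\xi_s|_1\le C\sup_{[s-2h,s]}|\xi|$. Theorem A(c) gives $\hat S\Lambda=\Lambda S$.

Given $\xi^s\in H_{\gamma_0}$, continue it by $\hat S$. By A(c), $\xi$ solves (2) from time $s+h_1$ on. So we may define
$$\hat\Pi_s\xi^s=\Lambda_sS(s,s+h_1)\Pi_{s+h_1}\xi_{s+h_1}.\tag{15}$$
This is a uniformly bounded projection onto $\Lambda_sE_s^+$. Its kernel $\hat E_s^-$ consists of the histories for which $\xi_t\in E_t^-$ for all $t\ge s+h_1$, so it is invariant. On the kernel, $|\xi(t)|+|\dot\xi(t)|\le Ce^{-\beta(t-s)}\|\xi^s\|$ for $t\ge s$. The required decay follows from $\beta<\gamma_0$ and the identity
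$$\|\xi^t\|^2=e^{-2\gamma_0(t-s)}\|\xi^s\|^2+\int_s^te^{-2\gamma_0(t-\tau)}(|\xi|^2+|\dot\xi|^2)\,d\tau.\qquad∎$$

## 4. Proof of Theorem B

The spectral theory of (2) supplies the splitting required in Lemma 3. We apply Theorem A with $A=\Gamma$.

### 4.1 Equilibria

Assume $z=0$ and take $\gamma>\beta$. Then $G(0)=0$. Multiply $G-DG(0)$ by a smooth radial cutoff at scale $\delta$ in $H_\gamma$. This gives a functional $G_\delta$ that equals $G$ near $0$, and whose nonlinear part has Lipschitz constant tending to $0$ with $\delta$.

For small $\delta$, Lemma 3 and Gronwall's inequality allow us to apply (I) to the time-one map. We obtain a $C^k$ manifold $\hat W$ tangent to $\Lambda E^+$. It consists of the histories of those solutions of $\dot y=G_\delta(y^t)$ on $(-\infty,0]$ for which $\|y^t\|=O(e^{\alpha|t|})$. Hence it is invariant under all time shifts.

For $\phi\in\hat W$ near $0$, the forward solution solves (3) and stays in $\mathcal O$ on $[0,h_1+2]$. By A(b), it solves (1) on $[h_1,h_1+2]$. The map $\Sigma(\phi)=y_{h_1+1}\in X^1$ is $C^k$, and
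$$D\Sigma(0)\Lambda v=S(h_1+1,0)v.$$
So $\Sigma$ embeds a neighborhood of $0$ in $\hat W$ onto a $C^k$ manifold $W\subset\mathcal M$ tangent to $E^+$. Through each point of $W$ passes a solution of (1) whose segments stay in $W$ for small positive and negative times.

The spectral projection $\Pi:X^0\to E^+$ is a chart of $W$ near $0$, with $C^k$ inverse $w$. Since $\frac d{dt}x_t=\partial_\theta x_t$ in $X^0$, the coordinate $a=\Pi x_t$ satisfies
$$\dot a=\Pi\,\partial_\theta w(a).$$
This vector field is $C^k$, because $\partial_\theta:X^1\to X^0$ is bounded and linear. This proves (i).

If $x$ is a uniformly small solution on $(-\infty,0]$, then by A(a) its histories are small elements of $\hat W$. Thus $x_0=\Sigma(x^{-h_1-1})\in W$, which proves (ii).

### 4.2 Periodic orbits

Let $T$ be the minimal period. The ordinary Poincaré map of (3) translates a rough history by a variable amount, so it need not be smooth. We avoid this by storing the past return times as extra coordinates.

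Fix $\gamma_0>\beta$ and take $\gamma=2(k+3)\gamma_0$. Choose a functional $\ell(\phi)=\int_{-h}^0\psi\cdot\phi$, with $\psi\in C_c^\infty((-h,0),\mathbb R^n)$ and $\ell(\dot z_0)=1$.

**Step 1. Coordinates.** Let $\mathfrak s$ be the Hilbert space of real sequences $\sigma=(\sigma_j)_{j\ge1}$ with $\sum e^{-2\gamma_0jT}\sigma_j^2<\infty$. Let $b_0:\mathbb R\to[-\frac12,\frac12]$ be smooth, compactly supported, and the identity near $0$. Define a piecewise linear homeomorphism $\kappa_\sigma$ of $(-\infty,0]$ by
$$\kappa_\sigma(0)=0,\qquad\kappa_\sigma'=1+b_0(\sigma_j)\ \text{ on }(-jT,-(j-1)T).$$
For $\lambda=(w,\sigma)\in H_{\gamma_0}\times\mathfrak s$, put $R(\lambda)=w\circ\kappa_\sigma^{-1}\in H_\gamma$. Let $\lambda_*=(z^0,0)$. By dominated convergence, $R$ is continuous at $\lambda_*$.

A change of variables gives
$$P_0\overline{R(\lambda)}(t)=\int_{-\infty}^0\rho_0(t-\kappa_\sigma(s))\,w(s)\,\kappa_\sigma'(s)\,ds+w(0)\int_0^\infty\rho_0(t-s)\,ds.$$
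This is smooth in $(\lambda,t)$. The first integral extends over an interval of length at most $1$, on which $|s|\le2|t|+1$. The factor $w(s)$ and each differentiation in $\sigma$ cost at most $Ce^{\gamma_0|s|}$.

So derivatives of order $i$ in $\lambda$, and of any fixed order in $t$, are $O(e^{2(i+1)\gamma_0|t|})$ on bounded sets of $\lambda$. For $i\le k+1$ this growth rate is less than $\gamma$. By Taylor's formula, the family $R(\lambda)$ satisfies the hypothesis of Lemma 2.

Let $y=y(\lambda)$ be the solution of (3) with history $R(\lambda)$. The same change of variables, with $\psi$ in place of $\rho_0$, shows that $\ell(y_t)$ is jointly $C^k$ for $t>0$. The implicit function theorem gives a $C^k$ return time $\tau(\lambda)$, with $\tau(\lambda_*)=T$ and $\ell(y_\tau-z_0)=0$.

**Step 2. A smooth return map.** Near $\lambda_*$ define $\mathcal P(w,\sigma)=(w^+,\sigma^+)$ by
$$\sigma^+=(\tau/T-1,\sigma_1,\sigma_2,\dots),\qquad
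w^+(\theta)=\begin{cases}w(\theta+T),&\theta\le-T,\\ y(\tau+\tau\theta/T),&-T\le\theta\le0.\end{cases}$$
The old history is now translated by a fixed amount. By Lemma 2, $\mathcal P$ is $C^k$. By construction,
$$\mathcal P\lambda_*=\lambda_*,\qquad R(\mathcal P\lambda)=y(\lambda)^{\tau(\lambda)}.\tag{16}$$

**Step 3. Its spectrum.** Let $e_\sigma$ be the continuous function with $e_\sigma(0)=0$ and slope $\sigma_j$ on the $j$th interval. In the sense of locally uniform convergence, the derivative of $R$ at $\lambda_*$ in the direction $(v,\sigma)$ is
$$\xi^0=v-\dot z^0e_\sigma.$$
The map $\sigma\mapsto\dot z^0e_\sigma$ is bounded from $\mathfrak s$ to $H_{\gamma_0}$, since $\dot z$ and $\ddot z$ are bounded and the weight is exponential. So $(\xi^0,\sigma)$ are linear coordinates on $H_{\gamma_0}\times\mathfrak s$.

Differentiating (14) shows that the variation of $y$ is given by $\xi^t=\hat S(t,0)\xi^0$. The variation of $\tau$ is $-\ell(\xi_T)$. Differentiating (16) pointwise now gives
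$$D\mathcal P(\lambda_*)(\xi^0,\sigma)=\Big(\xi^T-\ell(\xi_T)\dot z^0,\ \big(-\ell(\xi_T)/T,\sigma_1,\sigma_2,\dots\big)\Big).$$

The subspace $\mathbb R\dot z^0\times\mathfrak s$ is invariant. It is mapped into $\{0\}\times\mathfrak s$, where the operator is a shift of norm $e^{-\gamma_0T}$. On the quotient, the operator is the one induced by $\hat S(T,0)$ on $H_{\gamma_0}/\mathbb R\dot z^0$.

By Lemma 3, the spectrum of $D\mathcal P(\lambda_*)$ therefore avoids the closed annulus with radii $e^{-\beta T}$ and $e^{-\alpha T}$. Moreover, $(\xi^0,\sigma)\mapsto\xi^0$ maps the outer spectral subspace isomorphically onto a complement of $\mathbb R\dot z^0$ in $\Lambda_0E_0^+$.

Cut off the nonlinear part of $\mathcal P$ and apply (I). This gives a local $C^k$ manifold $\Delta$ through $\lambda_*$, tangent to the outer spectral subspace, on which $\mathcal P$ is a local diffeomorphism. It contains every point having a backward orbit sufficiently close to $\lambda_*$.

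**Step 4. Return to (1).** Let $t_0\ge h_1+T$ be a multiple of $T$. For $\lambda\in\Delta$ near $\lambda_*$ and $-T<t<2T$, put
$$\Sigma(\lambda,t)=y(\lambda)_{t_0+t}\in X^1.$$
By A(b), these are segments of solutions of (1). By Lemma 2, $\Sigma$ is $C^k$. By (16), $\Sigma(\mathcal P\lambda,t)=\Sigma(\lambda,t+\tau(\lambda))$.

Thus $\Sigma$ descends to the local suspension of $\mathcal P|_\Delta$, obtained by identifying $(\lambda,t+\tau(\lambda))$ with $(\mathcal P\lambda,t)$ near the circle $\lambda=\lambda_*$. This suspension is a $C^k$ manifold, and translation in $t$ is a $C^k$ local flow on it.

On the circle, $\Sigma(\lambda_*,t)=z_t$ is injective. By Step 3 and $\partial_t\Sigma=\dot z_t$, the derivative of $\Sigma$ there is an isomorphism onto $E_t^+$. So $\Sigma$ embeds a neighborhood of the circle. Its image $W$ satisfies (i).

For (ii), let $x$ stay close to $\Gamma$ on $(-\infty,0]$. By continuity of Walther's semiflow, $x_t$ crosses the local section $\ell(\phi-z_0)=0$ at times $0\ge t_1>t_2>\cdots$, with gaps uniformly close to $T$. Between crossings, $x$ is uniformly $C^1$-close to a translate of $z$.

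Rescaling these pieces to length $T$ gives $x^{t_j}=R(\lambda_j)$, with all $\lambda_j$ close to $\lambda_*$. By A(a), $\mathcal P\lambda_{j+1}=\lambda_j$, so $\lambda_j\in\Delta$. For the first $j$ with $-t_j\ge t_0$, we get $x_0=\Sigma(\lambda_j,-t_j-t_0)\in W$. ∎

## 5. Proof of Theorem C

We need a version of the classical principle that a spectral gap forces smoothness [HPS], valid for noninvertible maps. For a Banach space $H$, let $Z_\nu$ be the space of sequences $(v_i)_{i\in\mathbb Z}$ in $H$ with finite norm $\sup e^{-\nu|i|}\|v_i\|$.

**Lemma 4.** *Let $\Psi:H\to H$ be $C^k$ with bounded derivatives. Suppose it restricts to a diffeomorphism of a compact $d$-dimensional $C^1$ submanifold $N'$, with $\|D\Psi^i|_{TN'}\|\le Ce^{a|i|}$. Let $0<ka<a'$. Let $\Pi:H\to\mathbb R^d$ be a bounded linear map that is a chart on an open part of $N'$. Suppose that, for $m$ in this part and $\nu\in[a,a']$,*
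$$\mathcal D_mv=\Big(\big(v_{i+1}-D\Psi(\Psi^im)v_i\big)_i,\ \Pi v_0\Big)$$
*is an isomorphism $Z_\nu\to Z_\nu\times\mathbb R^d$ with uniformly bounded inverse. Then the inverse of the chart is $C^k$.*

*Proof.* Work in a small ball in the chart. For $m,m'$ in it, put
$$\delta=\Pi(m'-m),\qquad v_i=\Psi^im'-\Psi^im,\qquad s_i=e^{a|i|}|\delta|.$$
Then $\|v_i\|\le C\min(1,s_i)$. Taylor's formula gives $\mathcal D_mv=(B(v)+\varrho,\delta)$, where
$$B(v)_i=\sum_{l=2}^k\frac1{l!}D^l\Psi(\Psi^im)v_i^l.$$
By compactness of $N'$, $\varrho_i=o(\|v_i\|^k)$ uniformly as $v_i\to0$.

Define homogeneous polynomials $V_j(\delta)\in Z_{ja}$ of degree $j\le k$ as follows. Set $\mathcal D_mV_1=(0,\delta)$. For $j\ge2$, set $\mathcal D_mV_j=(B_j,0)$, where $B_j$ is the part of degree $j$ of $B(V_1+\dots+V_{j-1})$. The coefficients of the $V_j$ are bounded uniformly in $m$.

We claim that $(v-V_1-\dots-V_j)_i=O(s_i^{j+1})$ for $0\le j<k$. This holds for $j=0$. Suppose it holds for $j-1$, where $1\le j\le k$, and write
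$$\mathcal D_m(v-V_1-\dots-V_j)=(g,0).$$
Since $B$ has no linear term, $g_i=\varrho_i+O(s_i^{j+1})$ when $s_i\le1$. Since $v$ is bounded, $g_i=O(s_i^j)$ when $s_i\ge1$.

If $j<k$, then $g_i=O(s_i^{j+1})$ for all $i$. Inverting $\mathcal D_m$ in $Z_{(j+1)a}$ proves the claim for $j$.

If $j=k$, then $\|g_i\|/s_i^k$ is bounded and tends to zero with $s_i$. Since $a'>ka$, we get $\|g\|_{Z_{a'}}=o(|\delta|^k)$. Inverting in $Z_{a'}$ and taking $i=0$ gives, uniformly in $m$,
$$m'=m+\sum_{j=1}^kV_j(\delta)_0+o(|\delta|^k).$$

Finally, take two base points at distance $\epsilon$ in the chart. Their Taylor polynomials differ by $o(\epsilon^k)$ on a ball of radius $\epsilon$, so their derivatives up to order $k$ differ there by $o(1)$. Since the coefficients are bounded, they are therefore continuous in $m$. Now apply (III). ∎

**Lifting the manifold.** Apply Theorem A with $A=N$ and $\gamma>\beta$. Let $\iota:N\to H_\gamma$ assign to each point the history of its entire orbit in $N$.

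On $[-(j+1)h,-jh]$, the map $\iota$ is given by the time $-jh$ map of $N$. That map is $C^1$, with derivative $O(e^{\alpha jh})$. Since $\alpha<\gamma$, the map $\iota$ is $C^1$. Restriction to $[-h,0]$ shows that it is an injective immersion. So $\hat N=\iota(N)$ is a compact $C^1$ submanifold, invariant under $\Phi$ by A(a).

Apply Lemma 3 with $E^+=TN\oplus E^u$. This gives a splitting $H_\gamma=\hat E^s\oplus T\hat N\oplus\hat E^u$ with the original rates. Its projections $\Pi^s,\Pi^c,\Pi^u$ are norm continuous, because each factor in (15) is. For $\Lambda$, this follows by dominated convergence.

Since $k\alpha<\beta$, we can choose $t_1$ large and $0<ka<a'$ so that $\Psi=\Phi_{t_1}$ satisfies, uniformly on $\hat N$,
$$\|(D\Psi|_{T\hat N})^{\pm1}\|<e^a,\qquad\|D\Psi|_{\hat E^s}\|<e^{-a'},\qquad\|(D\Psi|_{\hat E^u})^{-1}\|<e^{-a'}.\tag{17}$$

**Regularity.** Let $(\Psi',N')$ be either $(\Psi,\hat N)$ or a sufficiently $C^1$-close pair, consisting of a $C^k$ map with bounded derivatives and a compact invariant $C^1$ manifold. We show that $N'$ is $C^k$.

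The map $\Psi'|_{N'}$ is a diffeomorphism and inherits the first bound in (17). For an orbit $(m_i')$ in $N'$, choose nearby points $m_i\in\hat N$ and put
$$A_i=\sum_{*\in\{s,c,u\}}\Pi^*(m_{i+1})\,D\Psi(m_i)\,\Pi^*(m_i).$$
Since $m_{i+1}$ is close to $\Psi(m_i)$, the blocks of $A_i$ satisfy (17) with a uniform margin. Also, $A_i-D\Psi'(m_i')$ is uniformly small.

For $\nu\in[a,a']$ and $g\in Z_\nu$, the equation $v_{i+1}-A_iv_i=g_i$ has exactly one solution in $Z_\nu$ with prescribed $\Pi^c(m_0)v_0$. It is obtained by summing the stable part from $-\infty$, the unstable part from $+\infty$, and the center part from $0$. Geometric series give uniform bounds.

By a Neumann series, this remains true when $A_i$ is replaced by $D\Psi'(m_i')$, and $\Pi^c(m_0)$ by $\Pi=\Pi^c(m_*)$ for any nearby $m_*\in\hat N$. These maps $\Pi$ give charts covering $N'$. By Lemma 4, $N'$ is $C^k$.

**Conclusion.** In particular, $\hat N$ is $C^k$. The map $\Sigma:\phi\mapsto y_{h_1}$ is $C^k$ from $H_\gamma$ to $X^1$, and $\Sigma\circ\iota$ is the time-$h_1$ diffeomorphism of $N$. So $\Sigma$ embeds $\hat N$ onto $N$, and $N$ is $C^k$. The flow on $N$ sends $\Sigma(\phi)$ to $y_{h_1+t}$, so it is jointly $C^k$ by Lemma 2.

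Since $k\ge2$, result (II) applies to $\hat N$. By A(d), the model for $\tilde f$ has a compact invariant manifold $N'\subset\mathcal O$ that is $C^1$-close to $\hat N$. It is $C^k$ by the regularity step. Its orbits are entire and stay in $\mathcal O$, so by A(b) they solve $\dot x=\tilde f(x_t)$.

The corresponding map $\tilde\Sigma$ is $C^k$ and $C^1$-close to $\Sigma$. It therefore embeds $N'$ onto an invariant $C^k$ submanifold of $X^1$ that is $C^1$-close to $N$. The flow on it is $C^k$, again by Lemma 2. ∎
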